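\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\def\pf{\noindent{\bf Proof:}\ }
\def\endpf{\hfill$\square$\bigskip}
\def\ints{\mathbb Z}
\def\Bn{{\bf B}_n}
\def\Bon{{\bf B}_{1,n}}
\def\Fn{{\bf F}_n}
\def\M{{\cal M}}

\begin{document}
\title{DETECTING SIMPLE LOOPS\\ WITH A BRAID REPRESENTATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Birman and Moody attached to a representation of the mixed braid group $\Bon$ an
intersection pairing on loops in the punctured disc. Under suitable hypotheses
it detects whether two simple loops, each about one puncture, can be made
disjoint. They conjectured that for some finite-dimensional representation it
also detects which loops are simple. We prove this conjecture, using the exterior
square of a three-variable Krammer--Lawrence representation. For the same
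representation, the pairing of two arbitrary loops vanishes exactly when they can
be made disjoint. It follows that the simplicity hypothesis can be removed from
the Birman--Moody criteria for reducing and exchange moves.
\end{abstract}

\section{Introduction}
\label{section:introduction}

We show in this paper that a single finite-dimensional representation of a braid
group can decide, through an intersection pairing, whether a loop in the punctured
disc is simple and whether two loops can be made disjoint. The proof draws on two
earlier ideas:
\begin{itemize}
\item Bigelow's argument \cite{Big} that the extreme terms of the
Krammer--Lawrence pairing of two embedded arcs cannot cancel.
\item Bessis's discovery \cite{Bes} that simple loops in the punctured disc form
a lattice, which gives the free group a Garside-like structure.
\end{itemize}

The question comes from the study of knots as closed braids. A braid
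$\beta\in\Bn$ admits a positive or negative {\it reducing move} if it is conjugate
to $R\sigma_{n-1}$ or to $R\sigma_{n-1}^{-1}$ with $R\in{\bf B}_{n-1}$. It admits an
{\it exchange move} if it is conjugate to $R\sigma_{n-1}R'\sigma_{n-1}^{-1}$ with
$R,R'\in{\bf B}_{n-1}$. These moves suffice to simplify any closed braid
representing the unknot \cite{BMe}.

Birman and Moody \cite{BM} translated both properties into algebra. Let $\Fn$ be
the fundamental group of the $n$-punctured disc, and let $\tau$ be a representation
of $\Bon=\Fn\rtimes\Bn$ in a ring $\M$. A loop $w$ has homology classes $[w]_x$ and
$[w]_y$ with coefficients in $\M$, one for each of two basepoints on the boundary,
and there is an $\M$-valued intersection pairing between the two kinds of class.
Theorem 1 of \cite{BM} assumes, among other things, that the representations of the
groups $\Bn$ on homology are all faithful while the $\tau$ are not. Besides four
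formal properties (a)--(d), it asserts:
\begin{itemize}
\item[(e)] If $w$ is a simple loop about one puncture and $v=[w]_x$, then
$\langle v^\star,v\rangle=\tau(w)-1$.
\item[(f)] If $a$ and $b$ are simple loops, each about one puncture, then
$\langle[a]_y,[b]_x\rangle=0$ exactly when they can be made disjoint.
\end{itemize}
From (f) they deduce that a braid admits a reducing or exchange move exactly when
certain equations have a solution in classes of {\it simple} loops. This raises the
problem of recognizing those classes. They conjecture \cite[\S7, item 1]{BM} that
some series of finite-dimensional representations satisfies (a)--(f) together with
the converse of (e).

The difficulty lies in the finite dimension. The pairing is the image under $\tau$
of Turaev's $\ints\Fn$-valued intersection form \cite{Tu,MT}. Turaev used that form,
with a companion self-intersection invariant, to characterize simple loops and
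disjoint loops. But for $n\ge2$ every map from $\ints\Fn$ to a ring of matrices over
a field has a kernel. Boggi and Zalesskii \cite{BZ} detect intersections of closed
curves in the homology of finite covers, and Koberda and Santharoubane \cite{KS}
detect simple curves with a sequence of finite-dimensional representations. In both
cases the cover or representation needed depends on the curves. Bigelow's Key Lemma
\cite{Big} and Kasahara's work \cite{Kas} concern one fixed representation but, like
(f), apply to curves already known to be simple. The recognition of reducing and
exchange moves has since been treated algorithmically, by quite different methods
\cite{Men}.

Our main result is Theorem \ref{theorem:pairing}. For each $n$ it provides a
finite-dimensional representation for which the converse of (e) holds for every
element of $\Fn$, and (f) holds for every pair of elements, simple or not. In
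particular the conjecture is true. Theorems \ref{theorem:reducing} and
\ref{theorem:exchange} then remove the word `simple' from the criteria for reducing
and exchange moves.

The paper is arranged as follows. Section \ref{section:representations} constructs
the representation, and Section \ref{section:pairing} defines the pairing and states
the main theorem. In Section \ref{section:winding} we adapt Bigelow's argument to show
that the degree of one matrix entry measures how far one arc winds past another.
Section \ref{section:intersections} contains the new step: a $2\times2$ determinant
of such entries reads off the sign of every extreme crossing of two arbitrary loops,
once they have been factored by means of the lattice. Section \ref{section:moves}
applies this to closed braids. Section \ref{section:questions} shows that the Magnus
representation used in \cite{BM} cannot replace ours when $n\ge5$, and lists what
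remains open.

\section{Representations of $\Bon$}
\label{section:representations}

\subsection{Loops, rays and the group $\Bon$}
\label{subsection:conventions}

Fix $n\ge2$. Let $D$ be a disc in the plane whose boundary contains, at the bottom,
a horizontal segment $A$. Choose $y,x\in A$ with $y$ to the left of $x$. Let
$Q=\{q_1,\dots,q_n\}$ be a row of interior points, numbered from left to right, and
put $P_n=D-Q$. Any path in $P_n$ with both ends on $A$ can be closed up along $A$, and
so has winding numbers and defines an element of $\Fn=\pi_1(P_n)$.

We compose paths from left to right, and the standard generator $x_i$ goes clockwise
around $q_i$. These are the conventions of \cite{BM} with every path run backwards, so
words in $\Fn$ have the same algebraic meaning here as there. We write $\beta(w)$ for
the action of a braid on $\Fn$; thus $\sigma_i(x_i)=x_{i+1}$, and every braid fixes
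$z=x_1\cdots x_n$. Winding numbers are counted anticlockwise. The sum of the winding
numbers of $w$ about the points of $Q$ is $\nu(w)$. A loop is {\it simple} if it is
embedded and meets $\partial D$ only at its basepoint. A {\it meridian} is the
homotopy class of a clockwise simple loop about a single puncture.

A {\it ray} from an interior point $p$ is an embedded arc in $P_n$ from $p$ to a point
of $A$, meeting $\partial D$ only there. Fix a point $o$ just above $A$, and let $\rho$
and $\rho'$ be the straight rays from $o$ to $x$ and to $y$. We regard
$\Bon=\Fn\rtimes\Bn$ as the mapping class group of $P_n$ relative to $\partial D$ and
$o$. Here $g\in\Fn$ acts by pushing $o$, and sends a ray $\xi$ from $o$ to a ray
homotopic in $P_n$ to $\rho g\rho^{-1}\xi$. Any ray from $o$ to $x$ can be shrunk to
$\rho$ by pushing $o$ along it. Hence
\begin{equation}
\label{eq:rays}
\xi\longmapsto\rho^{-1}\xi
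\end{equation}
is an $\Fn$-equivariant bijection from the isotopy classes of such rays to $\Fn$.

Our hyperbolic metrics have cusps at the punctures and strictly convex boundary. We use
the following standard facts (compare \cite[Chapter 1]{FM}). Each homotopy class of arcs
contains a unique geodesic. If the class contains a simple arc, the geodesic is simple
and isotopic to it. Geodesics form no bigons, and replacing two non-crossing arcs by
geodesics creates no crossing.

\subsection{The Krammer--Lawrence representation with a distinguished puncture}
\label{subsection:KL}

The construction in this subsection is that of \cite{Law,Big}, taken relative to the
boundary and with a separate variable for $o$. Let $K=\mathbb Q(s,q,t)$. Let $J\subset A$
be a short open interval about $x$, and put
$$\Sigma=({\rm int}\,D-Q-\{o\})\cup J.$$
Let $C$ be the space of unordered pairs of distinct points of $\Sigma$. It is an oriented
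4-manifold, whose boundary consists of the pairs meeting $J$. To a loop in $C$ assign the
value
\begin{equation}
\label{eq:monodromy}
s^k q^l(-t)^m,
\end{equation}
where $k$ and $l$ are the total winding numbers about $o$ and about $Q$, and $\pi m$ is the
angle through which the line joining the two points turns. This defines a local system
${\cal L}$ of rank one over $K$. We trivialize it over the contractible set of pairs
contained in $J$. Put
$$H=H_2(C,\partial C;{\cal L}).$$
The pair $(C,\partial C)$ is homeomorphic to a semialgebraic pair, so $H$ is
finite-dimensional. Elements of $\Bon$ preserve (\ref{eq:monodromy}) and fix $J$, so we
obtain a representation $\kappa:\Bon\to GL(H)$.

Let $F$ be an oriented, properly embedded arc in $\Sigma$ with both ends in $J$, and let $F'$
be a parallel copy on its left. The square $F\times F'$ is a relative cycle in $C$. Using the
trivialization at its terminal corner we get a class $[F]\in H$. It depends only on the
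isotopy class of $F$, and $\kappa(G)[F]=[G(F)]$.

For a ray $\xi$ from $o$, let $\xi^\circ$ be the frontier of a thin neighborhood of $\xi$,
oriented anticlockwise around $o$. Put $N_0=(\rho')^\circ$. The ends of $N_0$ are not in
$\Sigma$. So the pairs of distinct interior points of $N_0$ form a properly embedded plane
$N_0^{(2)}\subset C$ which misses $\partial C$. Intersection with it is a linear map
$\phi:H\to K$. We fix the direction of monodromy so that a point of
$N_0^{(2)}\cap(F\times F')$ contributes its sign times the value (\ref{eq:monodromy}) of the
following loop: go to the point inside $N_0^{(2)}$ from a fixed pair near the start of
$N_0$, continue inside $F\times F'$ to the terminal corner, and close up in a fixed way
near $A$. A constant factor in $\phi$ will be chosen in the proof of Lemma
\ref{lemma:positive}. The matrix entry we shall study is
\begin{equation}
\label{eq:f}
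f(g)=\phi(\kappa(g)e),\qquad e=[\rho^\circ],\quad g\in\Fn.
\end{equation}

\subsection{The exterior square}
\label{subsection:tau}

Extend $\nu$ to a homomorphism $\Bon\to\ints$ which is zero on $\Bn$. Let $r$ be a further
variable, and define a representation on $W=(\Lambda^2H)\otimes_KK(r)$ by
$$\tau_0(G)=r^{\nu(G)}\Lambda^2\kappa(G).$$
The formalism of \cite{BM} needs an anti-involution, so we add the dual representation:
\begin{equation}
\label{eq:tau}
\tau=\tau_0\oplus\tau_0^\vee:\Bon\longrightarrow\M={\rm End}(W\oplus W^\vee).
\end{equation}
Let $*$ be the adjoint for the symmetric form on $W\oplus W^\vee$ given by evaluation. Then
$\tau(G)^*=\tau(G^{-1})$. Since $r$ is transcendental over $K$, each $\tau(x_i)-1$ is
invertible. For the same reason, if $\sum c_gg\in\ints\Fn$ then
\begin{equation}
\label{eq:graded}
\tau\Big(\sum c_gg\Big)=0\quad\Longrightarrow\quad
\sum_{\nu(g)=m}c_g\,\Lambda^2\kappa(g)=0\ \ \hbox{for every }m.
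\end{equation}
An embedding of $K(r)$ in $\mathbb C$ turns $\tau$ into a representation by complex matrices
with the same properties.

\section{The intersection pairing}
\label{section:pairing}

Let $a,b\in\Fn$ be represented by transverse loops $N,F$ based at $y,x$. For a crossing $p$,
let $g_p$ be the path which follows $N$ as far as $p$ and then follows $F$ to its end. Put
$\epsilon_p=1$ if it turns left at $p$, and $\epsilon_p=-1$ if it turns right. The sum
\begin{equation}
\label{eq:lambda}
\lambda(a,b)=\sum_{p\in N\cap F}\epsilon_p\,g_p\ \in\ \ints\Fn
\end{equation}
is Turaev's form, up to conventions. It depends only on $a$ and $b$, it is
$\Bn$-equivariant, and it satisfies
\begin{equation}
\label{eq:fox}
\lambda(aa',b)=\lambda(a,b)+a\lambda(a',b),\qquad
\lambda(a,bb')=\lambda(a,b)b'+\lambda(a,b').
\end{equation}
On generators,
$$\lambda(x_i,x_j)=\begin{cases}0&i<j,\\ x_i-x_i^2&i=j,\\ -(x_i-1)(x_j-1)&i>j.\end{cases}$$
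Put $z_i=x_1\cdots x_i$ and $y_i=z_{i-1}z_i^{-1}$. From these values and (\ref{eq:fox}) we get
\begin{equation}
\label{eq:values}
\lambda(z,b)=z(1-b),\qquad
\lambda(y_i,x_j)=\begin{cases}z_i-z_{i-1}&i=j,\\0&i\ne j.\end{cases}
\end{equation}

Let $I\subset\ints\Fn$ be the augmentation ideal. The two homology modules of \cite{BM} are
$${\cal H}_y=H_1(P_n,y,\M_{\rm right})=\M\otimes_{\Fn}I,\qquad
{\cal H}_x=H_1(P_n,x,\M_{\rm left})=I\otimes_{\Fn}\M.$$
The classes of a loop are $[w]_y=1\otimes(w-1)$ and $[w]_x=(w-1)\otimes1$. A {\it simple
class} in ${\cal H}_x$ is the class of a meridian. Braids act on the $\M$-side of each module
through $\tau$, and on the other side by
$$(m\otimes\iota)\beta=m\tau(\beta)\otimes\beta^{-1}(\iota),\qquad
\beta(\iota\otimes m)=\beta(\iota)\otimes\tau(\beta)m.$$
Extend $\lambda$ bilinearly over $\ints$. By (\ref{eq:fox}) we may define
$$\langle m\otimes\iota,\ \iota'\otimes m'\rangle=m\,\tau(\lambda(\iota,\iota'))\,m'.$$
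Thus $\langle[a]_y,[b]_x\rangle=\tau(\lambda(a,b))$. The second formula in (\ref{eq:values})
shows that this is the pairing of \cite{BM}, which is defined there by those values on the
bases $[y_i]_y$ and $[x_j]_x$.

\begin{theorem}
\label{theorem:pairing}
For the finite-dimensional representation {\rm(\ref{eq:tau})}, the $\M$-bilinear pairing
${\cal H}_y\times{\cal H}_x\to\M$ is non-degenerate and has the following properties. In
{\rm(a)--(d)}, $\beta\in\Bn$, $u\in{\cal H}_y$, $v\in{\cal H}_x$, $w\in\Fn$ and $m\in\M$.
\begin{enumerate}
\item[{\rm(a)}] $\langle\beta u\beta^{-1},\beta v\beta^{-1}\rangle=\beta\langle u,v\rangle\beta^{-1}$.
\item[{\rm(b)}] $\langle u\beta,v\rangle=\langle u,\beta v\rangle$.
\item[{\rm(c)}] $[\beta(w)]=\beta[w]\beta^{-1}$ in both modules.
\item[{\rm(d)}] There is a bijection $\star:{\cal H}_x\to{\cal H}_y$ with
$(\beta vm)^\star=m^*v^\star\beta^{-1}$ and $[w]_x^\star=[w^{-1}]_y$.
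\item[{\rm(e)}] Let $w$ be any element of $\Fn$, and let $v=[w]_x$. Then
\begin{equation}
\label{eq:simple}
\langle v^\star,v\rangle=\tau(w)-1
\end{equation}
if and only if $w$ is trivial or is represented by a simple loop oriented like the $x_i$. If
$w$ is conjugate to some $x_i$, then {\rm(\ref{eq:simple})} holds if and only if $v$ is a
simple class.
\item[{\rm(f)}] For any $a,b\in\Fn$ the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $\langle[a]_y,[b]_x\rangle=0$;
\item[{\rm(ii)}] $a$ and $b$ are represented by disjoint loops based at $y$ and $x$;
\item[{\rm(iii)}] for some $\beta\in\Bn$ and $0\le k\le n$, $\beta(a)$ is a word in
$x_1,\dots,x_k$ and $\beta(b)$ is a word in $x_{k+1},\dots,x_n$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\pf The matrix of the pairing in the bases above is diagonal, with invertible entries
$\tau(z_{i-1})(\tau(x_i)-1)$. So the pairing is non-degenerate.

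\medskip\noindent{\bf Proof of (a)--(d):} These are formal, as in \cite{BM}. Equivariance of
$\lambda$ gives
$$\tau(\beta)\,\tau(\lambda(\beta^{-1}(\iota),\iota'))=\tau(\lambda(\iota,\beta(\iota')))\,\tau(\beta),$$
which is (b). Part (a) follows from (b) and bilinearity, and (c) from the definition of the
actions. For (d) put $(\iota\otimes m)^\star=m^*\otimes\bar\iota$, where the bar inverts group
elements.

\medskip\noindent{\bf Proof of (f):} Clearly (iii) implies (ii), and (ii) implies (i). Assume
(ii), with the loops in general position. A regular neighborhood of the first loop, with its
holes filled in, is a disc which meets $\partial D$ in an interval about $y$ and misses the
second loop. If it contains $k$ punctures, some braid carries it to the standard such disc
about $q_1,\dots,q_k$. This gives (iii). The remaining implication, from (i) to (ii), is the
substance of the theorem. It is proved in Sections \ref{section:winding} and
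\ref{section:intersections}.

\medskip\noindent{\bf Proof of (e):} We have $\langle v^\star,v\rangle=\tau(\lambda(w^{-1},w))$.
By (\ref{eq:fox}) and (\ref{eq:values}),
$$\lambda(zw^{-1},w)=z\,\big(\lambda(w^{-1},w)-(w-1)\big).$$
So (\ref{eq:simple}) is condition (f)(i) for the pair $zw^{-1},w$. If it holds, take $\beta$
and $k$ as in (f)(iii). Setting $x_1,\dots,x_k$ equal to $1$ in the equation
$\beta(zw^{-1})\beta(w)=z$ gives $\beta(w)=x_{k+1}\cdots x_n$. Thus $w$ is trivial or is a
clockwise simple loop. Conversely, any such $w$ is carried to some $x_{k+1}\cdots x_n$ by a
braid, which then carries $zw^{-1}$ to $x_1\cdots x_k$.

A simple loop conjugate to $x_i$ is a meridian. Finally, if $[w]_x=[c]_x$ for a meridian $c$,
the multiplication map $I\otimes\M\to\M$ shows that $\tau(w)=\tau(c)$, so (\ref{eq:simple})
holds for $w$. \endpf

\section{Detecting winding via a matrix entry}
\label{section:winding}

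In this section we find the sign and the $s$-degree of $f(g)$. The first two lemmas are
Bigelow's argument \cite[\S3]{Big}, rearranged because we need the first of them again later.
The third is an analogue of the theorems of Krammer \cite{Kra} and of Ito and Wiest \cite{IW},
which read Garside lengths from degrees in the Krammer--Lawrence matrices.

Let $p$ be an interior point of $D$. Polar coordinates $(\varrho,\theta)$ about $p$ identify
the universal cover of $\mathbb R^2-p$ with the half-plane $\varrho>0$. The preimage of $D-p$,
together with the line $\varrho=0$, is a strip $S_p$. A lift $\tilde\xi$ of a ray from $p$
starts at a point $(0,\theta_\xi)$ and divides the strip in two. The side on which $\theta$ is
large is {\it above} $\tilde\xi$. Let $T$ be the deck transformation $\theta\mapsto\theta+2\pi$.

Let $Z$ be either $Q$ or $Q\cup\{o\}$. Let $N$ and $F$ be transverse oriented embedded arcs or
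simple loops in $D-Z$, with ends on $A$ and no common end. Define $g_p$ and $\epsilon_p$ as in
(\ref{eq:lambda}). We call $N,F$ {\it tight} if no two distinct crossings are joined by subarcs
of $N$ and $F$ which are homotopic in $D-Z$. By the bigon criterion \cite[\S1.2]{FM}, this holds
if no complementary region is a bigon disjoint from $Z$. A crossing $p$ is a {\it peak} if there
is no crossing $p'$ for which $g_{p'}$ winds at least as much as $g_p$ about every point of $Z$,
and more about some point. A crossing $p$ cuts each of $N$ and $F$ into two {\it halves}, which
we regard as rays from $p$.

\begin{lemma}
\label{lemma:peak}
Let $p$ be a peak of a tight pair $N,F$. Let $\tilde\xi$ and $\tilde\eta$ be lifts to $S_p$ of
a half of $N$ and a half of $F$. If $\theta_\eta>\theta_\xi$, then they are disjoint.
\end{lemma}

\pf Otherwise take the first point of $\tilde\xi$ on $\tilde\eta$. It lies over a crossing
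$p'\ne p$. Go out to it along $\tilde\xi$, return along $\tilde\eta$, and descend the line
$\varrho=0$ to the starting point. This is a simple closed curve. Since it descends the left edge
of the half-plane, it runs anticlockwise around a disc $E\subset S_p$.

The projection to $D$ is an orientation-preserving local homeomorphism where $\varrho>0$. So the
winding number of the projected curve about a point of $Z$ is the number of preimages of that
point in $E$. It is also the winding number of $g_{p'}$ minus that of $g_p$. As $p$ is a peak,
$E$ contains no preimage of a point of $Z$. The projected curve is then null-homotopic in $D-Z$,
contrary to tightness. \endpf

Order the monomials in $s,q,t$ lexicographically, comparing exponents of $s$ first and of $t$
last. Call a nonzero Laurent polynomial {\it positive} if its largest monomial has a positive
coefficient. Sums and products of positive polynomials are positive.

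\begin{lemma}
\label{lemma:positive}
Let $F$ be an arc as in Section {\rm\ref{subsection:KL}} which meets $N_0$, and suppose that
$N_0,F$ are tight in $P_n-o$. Then $\phi([F])$ is a positive Laurent polynomial. Its highest
exponent of $s$ is twice the largest winding number about $o$ of the paths $g_p$.
\end{lemma}

\pf Write $N=N_0$. Let the crossings be $p_1,\dots,p_d$, with signs $\epsilon_i$. Let $p_i'$ be
the point of $N\cap F'$ next to $p_i$. Put $m_i=s^kq^l$, where $k$ and $l$ are the winding
numbers of $g_{p_i}$ about $o$ and $Q$.

For two points of $N$, let $\theta_N$ be the argument of the chord from the earlier to the later,
or of the tangent if they coincide. Choose a continuous branch of this symmetric function, and
define $\theta_F$ likewise. On $F\times F'$ let $\theta'$ be the continuous argument of the chord
from the point of $F$ to the point of $F'$, equal to $0$ at the terminal corner. The numbers
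$$b_{ij}=\big(\theta_N(p_i,p_j')-\theta'(p_i,p_j')\big)/\pi$$
are integers, and $b_{ij}$ is even exactly when $p_i$ precedes $p_j'$ on $N$.

The surfaces $N^{(2)}$ and $F\times F'$ meet in the points $\{p_i,p_j'\}$. Up to factors which do
not depend on $F$, $i$ or $j$, the loop belonging to this point has value $m_im_j(-t)^{b_{ij}}$,
and the sign of the intersection is $\epsilon_i\epsilon_j(-1)^{b_{ij}}$. The last factor compares
the orientation of $N^{(2)}$ with the product orientation of $N\times N$. We scale $\phi$ once and
for all so that
\begin{equation}
\label{eq:sum}
\phi([F])=\sum_{i,j}\epsilon_i\epsilon_j\,m_im_j\,t^{b_{ij}}.
\end{equation}

Take $F'$ very close to $F$. Since it lies on the left, we can choose the branch of $\theta_F$ so
that $\theta'(p_i,p_j')-\theta_F(p_i,p_j)$ is close to $0$ if $p_i$ precedes $p_j$ on $F$, is close
to $\pi$ if $p_j$ precedes $p_i$, and lies in $(0,\pi)$ if $i=j$. Put
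$$c_{ij}=c_{ji}=\big(\theta_N(p_i,p_j)-\theta_F(p_i,p_j)\big)/\pi.$$
For $i\ne j$ this is an integer, and $b_{ij}$ is $c_{ij}$ or $c_{ij}-1$. The number $c_{ii}$ is not
an integer, and $b_{ii}=\lfloor c_{ii}\rfloor$. Since $\epsilon_i$ is the sign of $-\sin\pi c_{ii}$,
\begin{equation}
\label{eq:parity}
\epsilon_i=-(-1)^{b_{ii}}.
\end{equation}

Suppose $p_i$ is a peak and $j\ne i$. Let $\xi$ and $\eta$ be the halves at $p_i$ which contain
$p_j$, and choose lifts which meet over $p_j$. Along these lifts the coordinate $\theta$ differs by
constants from $\theta_N(p_i,\cdot)$ and $\theta_F(p_i,\cdot)$. So
$\theta_\eta-\theta_\xi=\pi(c_{ij}-c_{ii})$, and Lemma \ref{lemma:peak} gives $c_{ij}<c_{ii}$.
Hence $b_{ij}\le b_{ii}$ and $b_{ji}\le b_{ii}$.

Now take a term of (\ref{eq:sum}) whose monomial is as large as possible. Then $m_i$ and $m_j$ are
both maximal, so $p_i$ and $p_j$ are peaks. Comparison with the terms $(i,i)$ and $(j,j)$ gives
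$b_{ii}=b_{ij}=b_{jj}$. By (\ref{eq:parity}), $\epsilon_i\epsilon_j=1$. Thus all the largest terms
have coefficient $1$. \endpf

Let $\xi,\eta$ be rays from the same point $p$, with different directions at $p$ and transverse
elsewhere. We call the pair {\it taut} if $\xi$ ends to the left of $\eta$, and no complementary
region is a bigon disjoint from $Q$. Here $p$ is allowed as a corner. Choose lifts which end on the
same lift of $A$, and let $\delta(\xi,\eta)$ be the least integer $k$ such that $T^k\tilde\eta$ lies
strictly above $\tilde\xi$.

For each crossing $p'\ne p$, let $k_{p'}$ be the winding number about $p$ of the path which comes in
along $\xi$ to $p'$ and goes out along $\eta$. Then $T^k\tilde\eta$ meets $\tilde\xi$ over $p'$
exactly when $k=k_{p'}$. It starts above $\tilde\xi$ exactly when $k\ge k_0$, where
$k_0=\lceil(\theta_\xi-\theta_\eta)/2\pi\rceil$. Therefore
\begin{equation}
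\label{eq:delta}
\delta(\xi,\eta)=\max\big(\{k_0\}\cup\{k_{p'}+1\}\big).
\end{equation}

\begin{lemma}
\label{lemma:degree}
Let $\xi,\eta$ be a taut pair, and let $g=\xi^{-1}\eta\in\Fn$. Then $f(g)$ is positive, and its
highest exponent of $s$ is $2\delta(\xi,\eta)+2$.
\end{lemma}

\pf After an isotopy of $P_n$ which slides the ends along $A$, we may assume that $p=o$, that
$\xi=\rho'$, and that $\eta$ ends at $x$. By (\ref{eq:rays}), $\eta$ is isotopic to the image of
$\rho$ under $g$. So $f(g)=\phi([\eta^\circ])$.

Draw $N_0=\xi^\circ$ and $\eta^\circ$ so that the first rounds $o$ on a smaller circle than the
second. They cross four times near each crossing $p'$, and twice near $o$. Each complementary region
inside the two thin neighborhoods is a rectangle, or contains $o$, or meets $\partial D$. Each of the
others corresponds to a complementary region of $\xi\cup\eta$ with the same number of corners. So the
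two arcs are tight in $P_n-o$.

Near $p'$ the four winding numbers about $o$ are $k_{p'}$, $k_{p'}+1$, $k_{p'}+1$ and $k_{p'}+2$,
according to which of the two circles the path includes. Near $o$ they are $k_0$ and $k_0+1$. By
(\ref{eq:delta}) the largest is $\delta(\xi,\eta)+1$. Now apply Lemma \ref{lemma:positive}. \endpf

In particular $\delta(\xi,\eta)$ depends only on $g$, and we write it as $\delta(g)$. The proof of
Lemma \ref{lemma:lattice} will show that every $g$ comes from a taut pair.

\medskip\noindent{\bf Example:} The pair $\rho',\rho$ gives $\delta(1)=0$. There are just two
crossings, and (\ref{eq:sum}) shows that $f(1)$ is a power of $t$ times $(s-1)(st-1)$.

\section{Detecting intersections of arbitrary loops}
\label{section:intersections}

\subsection{The lattice of rays}

Give $P_n-o$ a hyperbolic metric which is rotationally symmetric near $o$. Let $\rho_g$ be the
geodesic ray from $o$ to $x$ corresponding to $g$ under (\ref{eq:rays}). Fix a lift $\tilde x$ of $x$
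to $S_o$, and write $(g,k)$ for the lift of $\rho_g$ which ends at $T^k\tilde x$. Write
$\zeta\le\zeta'$ if the lift $\zeta'$ lies weakly above $\zeta$. This is a partial order preserved by
$T$. Part (2) of the next lemma is a version of Bessis's lattice theorem \cite[\S2]{Bes}, with
essentially his proof. The formulation in a cyclic cover follows Haettel and Huang \cite[\S5.6]{HH}.

\begin{lemma}
\label{lemma:lattice}
\begin{enumerate}
\item[{\rm(1)}] $\delta$ is defined on all of $\Fn$, and $(g,k)\le(h,l)$ if and only if
$\delta(g^{-1}h)\le l-k$.
\item[{\rm(2)}] Any two lifts have a least upper bound $\vee$ and a greatest lower bound $\wedge$.
\item[{\rm(3)}] If $(g,k)\le(h,l)\le(g,k+1)$, then $g^{-1}h$ is trivial or is represented by a simple
loop.
\end{enumerate}
\end{lemma}

\pf (1) If $g=h$, use $\delta(1)=0$. Otherwise put $\eta=\rho_h$, and obtain $\xi$ by sliding the end
of $\rho_g$ slightly to the left. This adds at most one crossing, near $x$. The geodesics form no
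bigon, even with corners at $o$ or $x$, so $\xi,\eta$ is taut. Also $\xi^{-1}\eta=g^{-1}h$. The slide
moves the end of $\tilde\xi$ downward in the strip. So $T^m\tilde\eta$ is strictly above $\tilde\xi$
exactly when $(g,0)\le(h,m)$.

(2) We first check that straightening preserves order. Let $\zeta,\zeta'$ be lifts of piecewise
geodesic rays from $o$ to $x$, with $\zeta'$ weakly above $\zeta$. Isotope the two rays to geodesics,
and lift the isotopies. The resulting lifts do not cross, because the endpoints of their lifts to the
hyperbolic plane are not linked. If they were distinct and in the opposite order, some lifted puncture
or some point over $\partial D$ would lie strictly between them. That is impossible, since the
isotopies do not change which such points lie above a lift.

Now let $\zeta,\zeta'$ be distinct geodesic lifts. Let $U$ be the component of
$S_o-(\zeta\cup\zeta')$ containing the upper end of the strip. It lies above both lifts, so it occupies
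at most one quadrant at each crossing. Its frontier is therefore an embedded piecewise geodesic arc
$\zeta''$ which crosses the strip and ends at a lift of $x$. The set $T\overline U$ is connected, lies
strictly above both $\zeta$ and $\zeta'$, and contains the upper end. So $T\overline U\subset U$. Hence
$\zeta''$ misses all its translates, and projects to a ray.

The straightening of $\zeta''$ is an upper bound for $\zeta$ and $\zeta'$. If $\omega$ is any upper
bound, then the region strictly above $\omega$ is contained in $U$. So $\omega$ is weakly above
$\zeta''$, and hence weakly above its straightening. This constructs $\zeta\vee\zeta'$. The lower end
of the strip gives $\zeta\wedge\zeta'$ in the same way.

(3) The lift $(h,l)$ crosses no lift of $\rho_g$. So $\rho_g$ and $\rho_h$ either coincide or meet only
at their ends. \endpf

\subsection{The sign of a peak}

For $a,b,h\in\Fn$ put
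$$X_{a,b}(h)=\delta(h)+\delta(a^{-1}hb^{-1})-\delta(a^{-1}h)-\delta(hb^{-1}).$$

\begin{lemma}
\label{lemma:sign}
Let $N,F$ be tight simple loops in $P_n$, based at $y,x$ and representing $u,v$. If $p$ is a peak, then
$X_{u,v}(g_p)=\epsilon_p$.
\end{lemma}

\pf Let $\xi_-$ and $\xi_+$ be the halves of $N$ leading from $p$ to its beginning and to its end.
Define $\eta_\pm$ likewise for $F$. Then
$$g_p=\xi_-^{-1}\eta_+,\quad u^{-1}g_pv^{-1}=\xi_+^{-1}\eta_-,\quad
u^{-1}g_p=\xi_+^{-1}\eta_+,\quad g_pv^{-1}=\xi_-^{-1}\eta_-.$$
All four pairs are taut, because $N,F$ are tight. Lift the four halves so that they end on the same lift
of $A$. For each pair $\xi,\eta$, Lemma \ref{lemma:peak} says that a translate of $\tilde\eta$ which
starts above $\tilde\xi$ stays above it. So
$$\delta(\xi,\eta)=k_0=\frac{\theta_\xi-\theta_\eta+\angle(\xi,\eta)}{2\pi},$$
where $\angle(\xi,\eta)\in(0,2\pi)$ is the anticlockwise angle from $\xi$ to $\eta$ at $p$. The terms
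$\theta_\xi$ and $\theta_\eta$ cancel in $X_{u,v}(g_p)$. Let
$\alpha=\angle(\xi_+,\eta_+)=\angle(\xi_-,\eta_-)$. If $\epsilon_p=1$, then $\alpha<\pi$ and the other
two angles equal $\alpha+\pi$. If $\epsilon_p=-1$, then $\alpha>\pi$ and they equal $\alpha-\pi$. \endpf

We now factor arbitrary loops into simple ones, in such a way that $X_{a,b}$ sees the signs belonging to
all pairs of factors at once.

\begin{lemma}
\label{lemma:factor}
Let $a,b\in\Fn$. There are sequences $a_i,b_j\in\Fn$, indexed by $\ints$, which equal $1$ for very
negative indices and equal $a,b$ for large indices, with the following properties.
\begin{enumerate}
\item[{\rm(1)}] Each of $u_i=a_i^{-1}a_{i+1}$ and $v_j=b_{j+1}b_j^{-1}$ is trivial or is represented by a
simple loop.
\item[{\rm(2)}] If $g\in\Fn$ and $X_{u_i,v_j}(g)\ne0$, then $X_{a,b}(a_igb_j)$ is nonzero and has the same
sign.
\end{enumerate}
\end{lemma}

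\pf Define $a_i,b_j$ and integers $k_i,l_j$ by
$$(a_i,k_i)=(1,0)\vee(a,i),\qquad (b_j^{-1},-l_j)=(1,0)\wedge(b^{-1},-j).$$
Lemma \ref{lemma:lattice}(1) gives the stated values for large $|i|$ and $|j|$. We have
$$(a_i,k_i)\le(a_{i+1},k_{i+1})\le(1,1)\vee(a,i+1)=(a_i,k_i+1),$$
and in the same way
$$(b_{j+1}^{-1},-l_{j+1})\le(b_j^{-1},-l_j)\le(b_{j+1}^{-1},-l_{j+1}+1).$$
So (1) follows from Lemma \ref{lemma:lattice}(3).

Let $h\in\Fn$. Computing the least $l$ with $(a_i,k_i)\le(h,l)$, and the least $l$ with
$(h^{-1},-l)\le(b_j^{-1},-l_j)$, we find
\begin{align*}
\delta(a_i^{-1}h)+k_i&=\max\{\delta(h),\ \delta(a^{-1}h)+i\},\\
\delta(hb_j^{-1})+l_j&=\max\{\delta(h),\ \delta(hb^{-1})+j\}.
\end{align*}
These hold for every $h$, so we may combine them. With $d_{mm'}=\delta(a^{-m}hb^{-m'})$ we get
$$\Delta(i,j):=\delta(a_i^{-1}hb_j^{-1})+k_i+l_j
=\max\{d_{00},\ d_{10}+i,\ d_{01}+j,\ d_{11}+i+j\}.$$
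Thus $\Delta(i,j)$ is the degree of the Laurent polynomial
$$L_{i,j}(Y)=Y^{d_{00}}+Y^{d_{10}+i}+Y^{d_{01}+j}+Y^{d_{11}+i+j}.$$
These polynomials satisfy
\begin{equation}
\label{eq:det}
L_{i,j}L_{i+1,j+1}-L_{i+1,j}L_{i,j+1}=Y^{i+j}(Y-1)^2\big(Y^{d_{00}+d_{11}}-Y^{d_{10}+d_{01}}\big).
\end{equation}
Now fix $i,j$ and take $h=a_igb_j$. Then
$$X_{u_i,v_j}(g)=\Delta(i,j)+\Delta(i+1,j+1)-\Delta(i+1,j)-\Delta(i,j+1).$$
If this is nonzero, its sign is that of the left side of (\ref{eq:det}) for large real $Y$. The sign of the
right side is that of $d_{00}+d_{11}-d_{10}-d_{01}=X_{a,b}(h)$. \endpf

\subsection{End of the proof of Theorem \ref{theorem:pairing}}

Suppose that $\tau(\lambda(a,b))=0$. We must find disjoint representatives of $a$ and $b$. Take the
sequences of Lemma \ref{lemma:factor}. Only finitely many $u_i$ and $v_j$ are non-trivial. Choose a
hyperbolic metric on $P_n$, and represent them by geodesic loops $N_i$ based at $y$ and $F_j$ based at $x$.
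These loops are simple, and each pair $N_i,F_j$ is tight. By (\ref{eq:fox}),
\begin{equation}
\label{eq:expansion}
\lambda(a,b)=\sum_{i,j}a_i\,\lambda(u_i,v_j)\,b_j
=\sum_{i,j}\ \sum_{p\in N_i\cap F_j}\epsilon_p\ a_ig_pb_j.
\end{equation}
We claim that the last sum has no terms at all. This will suffice, since $a$ is a product of the $N_i$ and
$b$ is a product of the $F_j$.

Suppose it has terms. Without collecting like terms, list those on which $\nu$ is largest as
$\epsilon_1h_1,\dots,\epsilon_dh_d$, where $d\ge1$. By (\ref{eq:graded}),
\begin{equation}
\label{eq:zero}
\sum_{m=1}^d\epsilon_m\,\Lambda^2\kappa(h_m)=0.
\end{equation}
If $h_m=a_ig_pb_j$, then $p$ maximizes $\nu(g_p)$ on $N_i\cap F_j$, so it is a peak of that pair. By Lemmas
\ref{lemma:sign} and \ref{lemma:factor}, $X_{a,b}(h_m)$ is nonzero and has sign $\epsilon_m$.

Consider the function
$$\Phi(h)=f(h)\,f(a^{-1}hb^{-1})-f(a^{-1}h)\,f(hb^{-1}).$$
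By Lemma \ref{lemma:degree} both products are positive, and their highest exponents of $s$ differ by
$2X_{a,b}(h)$. So each $\epsilon_m\Phi(h_m)$ is positive, and therefore so is their sum. On the other hand,
(\ref{eq:f}) shows that $\Phi$ is a matrix coefficient of the exterior square:
$$\Phi(h)=\big(\phi\wedge\phi\kappa(a)^{-1}\big)\Big(\Lambda^2\kappa(h)\,\big(e\wedge\kappa(b)^{-1}e\big)\Big).$$
Hence (\ref{eq:zero}) gives $\sum\epsilon_m\Phi(h_m)=0$. This contradiction proves the claim, and with it
Theorem \ref{theorem:pairing}. \endpf

\section{Detecting reducing and exchange moves}
\label{section:moves}

Theorems 2 and 3 of \cite{BM} characterize the two moves by equations whose unknowns must be simple classes.
For the representation (\ref{eq:tau}), the class of any non-trivial loop will do.

\begin{theorem}
\label{theorem:reducing}
A braid $\beta\in\Bn$ admits a positive reducing move if and only if
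$\langle v^\star,\beta v\beta^{-1}\rangle=0$ for some $v=[w]_x$ with $1\ne w\in\Fn$. The same holds for
negative reducing moves, with the equation $\langle\beta v^\star\beta^{-1},v\rangle=0$.
\end{theorem}

\begin{theorem}
\label{theorem:exchange}
A braid $\beta\in\Bn$ admits an exchange move if and only if there are non-trivial $a,b\in\Fn$ whose classes
$u=[a]_x$ and $v=[b]_x$ satisfy $\langle u^\star,v\rangle=\langle u^\star,\beta v\beta^{-1}\rangle=0$.
\end{theorem}

Write $a\perp b$ if the ordered pair $a,b$ satisfies the conditions of Theorem \ref{theorem:pairing}(f). This
relation is invariant under $\Bn$, and under replacing $a$ by $a^{-1}$.

\begin{lemma}
\label{lemma:core}
For each $w\ne1$ there is a meridian $\hat w$ such that $w\perp b$ implies $\hat w\perp b$, and $a\perp w$
implies $a\perp\hat w$.
\end{lemma}

\pf Fix a hyperbolic metric on $P_n$. Let $\Gamma$ be the union of the geodesic loop at $x$ representing $w$
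and the bounded components of its complement in the plane. Since $\Gamma$ is simply connected and $w\ne1$, it
contains a puncture. Join $x$ to that puncture by an embedded arc in $\Gamma$ which misses the others, and let
$\hat w$ be the meridian around this arc.

Let $G$ be the image under a braid of the subgroup generated by $x_1,\dots,x_k$ or by $x_{k+1},\dots,x_n$. By
(f)(iii) it is enough to show that $w\in G$ implies $\hat w\in G$. Now $G$ is the fundamental group of the
punctured disc bounded by a simple geodesic loop at $x$. This disc is locally convex, so it contains the
geodesic representing $w$. It therefore contains $\Gamma$, and $\hat w\in G$. \endpf

If $c,c'$ are meridians with $c\perp c'$, their geodesic representatives at $y$ and $x$ are simple and
disjoint. So some braid carries $(c,c')$ to $(x_{n-1},x_n)$. Also, the stabilizer of $x_n$ in $\Bn$ is
${\bf B}_{n-1}$. We write $\sigma=\sigma_{n-1}$. All the conditions in the two theorems are invariant under
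conjugation of $\beta$.

\medskip\noindent{\bf Proof of Theorem \ref{theorem:reducing}:} The two equations say that $w\perp\beta(w)$ and
that $\beta(w)\perp w$. Inverting $\beta$ interchanges them, so we treat the second. If $\beta=R\sigma^{-1}$ with
$R\in{\bf B}_{n-1}$, then $\beta(x_n)=R(x_{n-1})\perp x_n$.

Conversely, let $\beta(w)\perp w$. Lemma \ref{lemma:core} gives $\beta(w)\perp\hat w$, that is,
$w\perp\beta^{-1}(\hat w)$. A second application gives $\beta(\hat w)\perp\hat w$. After conjugating $\beta$ we
may assume that $\hat w=x_n$ and $\beta(x_n)=x_{n-1}$. Then $\sigma\beta$ fixes $x_n$. So $\beta=\sigma^{-1}R$ with
$R\in{\bf B}_{n-1}$, which is conjugate to $R\sigma^{-1}$. \endpf

\noindent{\bf Proof of Theorem \ref{theorem:exchange}:} The equations say that $a\perp b$ and $a\perp\beta(b)$. If
$\beta$ admits an exchange move, we may conjugate it to $\sigma^{-1}R\sigma R'$ with $R,R'\in{\bf B}_{n-1}$. Then
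$\beta^{-1}(x_{n-1})=R'^{-1}(x_{n-1})\perp x_n$, so $a=x_{n-1}$ and $b=x_n$ are a solution.

Conversely, if $a,b$ are a solution, then so are $\hat a,\hat b$, by two applications of Lemma \ref{lemma:core}.
After conjugating $\beta$ we may assume that these are $x_{n-1},x_n$. Since $\beta^{-1}(x_{n-1})\perp x_n$, some
braid $R'$ fixes $x_n$ and carries $\beta^{-1}(x_{n-1})$ to $x_{n-1}$. Then $R=\sigma\beta R'^{-1}\sigma^{-1}$ also
fixes $x_n$. So $R,R'\in{\bf B}_{n-1}$ and $\beta=\sigma^{-1}R\sigma R'$. \endpf

\section{Questions and Comments}
\label{section:questions}

We close with a limitation on the choice of representation, and with the points this paper does not settle.

\begin{enumerate}
\item A comment: Birman and Moody raised the possibility that their Magnus representation already satisfies the
converse of (e). As a statement about elements of $\Fn$, this is false for $n\ge5$.

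\begin{proposition}
\label{proposition:kernel}
Let $\tau$ be any representation of $\Bon$ which is not faithful on $\Fn$. Then some conjugate $w$ of $x_1$ satisfies
$\tau(\lambda(w^{-1},w))=\tau(w)-1$ but is not represented by a simple loop. This applies whenever $\tau$ is not
faithful on $\Bn$, and in particular to the Magnus representation for $n\ge5$.
\end{proposition}

\pf The kernel $G$ of $\tau$ on $\Fn$ is a non-trivial normal subgroup, so it is not abelian. The maps
$g\mapsto[g]_x$ and $g\mapsto[g]_y$ are additive on $G$, so they vanish on $[G,G]$. Take $1\ne g\in[G,G]$. After
conjugating by a large power of $x_2$, its reduced word begins with $x_2^2$ and ends with $x_2^{-1}$. Then
$w=gx_1g^{-1}$ has the same homology classes and the same image under $\tau$ as $x_1$, so it satisfies the equation.
Its reduced word contains $x_2^2$, which that of a simple loop cannot \cite[\S3]{Bes}.

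If $1\ne\beta\in\Bn$ and $\tau(\beta)=1$, then some $\beta(x_i)x_i^{-1}$ is a non-trivial element of $G$. On $\Bn$ the
Magnus representation is the sum of a trivial representation and the Burau representation, which is not faithful for
$n\ge5$ \cite{Big1}. \endpf

The proof of (f) in \cite{BM} depends on a non-trivial braid in the kernel of $\tau$. By the proposition, a
representation satisfying Theorem \ref{theorem:pairing}(e) has no such braid.

\item A question: The loops in Proposition \ref{proposition:kernel} are not simple, but their classes are. For the
Magnus representation, does (\ref{eq:simple}) at least force $[w]_x$ to equal the class of some simple loop? We have
not decided this.

\item A question: Does Theorem \ref{theorem:pairing} hold with $\kappa$ in place of $\Lambda^2\kappa$? Our proof needs
the exterior square to make $\Phi$ a matrix coefficient.

\item A comment: Theorem \ref{theorem:pairing}(e) recognizes simple classes among the classes of loops, as the
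conjecture asks. It does not say which elements of ${\cal H}_x$ are classes of loops. The unknowns in Theorems
\ref{theorem:reducing} and \ref{theorem:exchange} still range over the infinite set $\Fn$, and we do not claim a new
algorithm for recognizing the moves.
\end{enumerate}

\end{document}
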